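\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\title[Coverings by translates and linear maps]{Coverings by translates and\\ the Cauchy-Davenport theorem for linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem*{prob}{Problem}
\newtheorem*{conj}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ut}{\underline{t}}

\begin{document}

\begin{abstract}
Herdade, Kim and Kopparty extended the Cauchy-Davenport theorem to the image of a grid $A_1\times\dots\times A_n$ under a linear map $\F^n\to\F^{n-1}$. They asked for the optimal bound when the sets have a common size $k>p/2$. We solve this problem: for all $p$, $n$ and $k$, the smallest image is attained by arithmetic progressions, and we give its size explicitly. Equivalently, $n$ subsets of $\F$ of a given size, translated at random, are most likely to cover $\F$ when they are intervals. It follows that Stevens' formula for covering a circle by random arcs is a sharp upper bound for arbitrary measurable subsets of a torus.

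The proof adapts Balandraud's algebraic comparison with arithmetic progressions. The coefficient formula bounds the number of coverings by the dimension of an algebra that depends only on the sizes of the sets. We do not compute this dimension. Instead we filter the algebra so that each quotient corresponds to one class of coverings by intervals.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ denotes a prime. We write $[u,v]$ for the set of integers from $u$ to $v$, and also for its image in $\F$. Our starting point is the classical lower bound on a sumset.

\begin{theo}[Cauchy-Davenport \cite{Ca,Da}]
Non-empty sets $A,B\subset\F$ satisfy
\[|A+B|\geq\min\{p,|A|+|B|-1\}.\]
\end{theo}

Its proof by the Combinatorial Nullstellensatz \cite{Al} comes down to showing that one coefficient of a polynomial is not zero. Balandraud \cite{Ba} observed that, here and in harder addition theorems, the coefficient need not be computed. It depends only on the sizes of the sets, so it can be examined on the arithmetic progressions that attain the bound. There the coefficient formula of \cite{KP,Las} has a single non-zero term.

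A sumset is the image of a grid under a linear form. Herdade, Kim and Kopparty replaced the form by a linear map. For maps with a one-dimensional kernel and sets of equal size, their result is the following.

\begin{theo}[Herdade, Kim, Kopparty \cite{HKK}]\label{HKK}
Let $L:\F^n\to\F^{n-1}$ be a linear map whose kernel is spanned by a vector with exactly $s\geq1$ non-zero coordinates. If $A_1,\dots,A_n\subset\F$ have size $k\geq1$ and $2k<p$, then
\[|L(A_1\times\dots\times A_n)|\geq k^{n-s}\big(k^s-(k-1)^s\big).\]
\end{theo}

This bound is sharp, but it does not survive for large $k$, when progressions wrap around $\F$. The following question is among the open problems of \cite{HKK}.

\begin{prob}[Herdade, Kim, Kopparty]
Find the optimal bound in Theorem \ref{HKK} when $k>p/2$.
\end{prob}

Kim and Potukuchi \cite{KPo} gave a combinatorial proof of Theorem \ref{HKK} and partial information on the remaining range. To our knowledge, the problem has stayed open. We approach it through the complements of the sets.

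\begin{defi}
For subsets $A_1,\dots,A_n$ of $\F$, let
\[D(A_1,\dots,A_n)=\{(a_1-a_n,\dots,a_{n-1}-a_n)\mid a_i\in A_i\}.\]
For subsets $A,B_1,\dots,B_h$ of $\F$, the set of coverings of $A$ is
\[\C(A;B_1,\dots,B_h)=\Big\{\ut\in\F^h\ \Big|\ A\subset\bigcup_{i=1}^h(B_i+t_i)\Big\}.\]
\end{defi}

Two simple facts connect these sets with the problem.

\begin{itemize}
\item Suppose that the kernel of $L$ is spanned by $v=(v_1,\dots,v_s,0,\dots,0)$, with $v_1\cdots v_s\neq0$. Then
\begin{equation}\label{red}
|L(A_1\times\dots\times A_n)|=|D(v_1^{-1}A_1,\dots,v_s^{-1}A_s)|\prod_{i>s}|A_i|,
\end{equation}
because both sides count the lines of direction $v$ that meet the grid.
\item Let $B_i=\F\setminus A_i$. A vector $-\ut$ is missing from $D(A_1,\dots,A_n)$ exactly when every $a\in A_n$ satisfies $a-t_i\in B_i$ for some $i<n$. Hence
\begin{equation}\label{dual}
p^{n-1}-|D(A_1,\dots,A_n)|=|\C(A_n;B_1,\dots,B_{n-1})|=\frac1p|\C(\F;B_1,\dots,B_n)|.
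\end{equation}
The second equality is obtained by translating a covering of $\F$ so that $t_n=0$.
\end{itemize}

Our main result says that intervals are extremal at every density.

\begin{theo}\label{Main}
Let $n\geq2$ and let $A_1,\dots,A_n$ be non-empty proper subsets of $\F$, of sizes $k_1,\dots,k_n$. Suppose that $k_i\leq k_j+1$ for all $i\leq n$ and all $j\leq n-1$. Then
\[|D(A_1,\dots,A_n)|\geq|D([1,k_1],\dots,[1,k_n])|.\]
\end{theo}

For $1\leq k<p$, put $b=p-k$ and
\begin{equation}\label{Phi}
\Phi_n(k)=\sum_{1\leq r\leq\frac p{b+1}}\frac{(-1)^{r-1}}{r}\binom{p-rb-1}{r-1}\sum_{u=0}^r(-1)^u\binom ru(p-rb-u)^n.
\end{equation}
The solution of the problem is then:

\begin{theo}\label{Linear}
Let $L:\F^n\to\F^{n-1}$ be a linear map whose kernel is spanned by a vector with exactly $s\geq1$ non-zero coordinates, and let $1\leq k<p$. Then
\[\min_{|A_1|=\dots=|A_n|=k}|L(A_1\times\dots\times A_n)|=k^{n-s}\,\Phi_s(k),\]
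and the minimum is attained by arithmetic progressions.
\end{theo}

Some comments on these statements:

\begin{itemize}
\item For $2k\leq p+1$, the sum \eqref{Phi} has the single term $k^n-(k-1)^n$, and we recover Theorem \ref{HKK}. For $p=7$, $n=4$ and $k=5$, it has two terms, and $\Phi_4(5)=369-50=319$.
\item By \eqref{dual}, independent uniform translates of $n$ sets of size $b\in[1,p-1]$ cover $\F$ with probability at most $1-\Phi_n(p-b)/p^{n-1}$. In particular, among all sets $B$ of size $b$, an interval stochastically minimizes the number of random translates of $B$ needed to cover $\F$.
\end{itemize}

Letting $p$ tend to infinity, we obtain a continuous statement.

\begin{theo}\label{Torus}
Let $n\geq2$, $0<\beta<1$, and let $B_1,\dots,B_n$ be measurable subsets of a torus $(\mathbb{R}/\mathbb{Z})^q$, each of Haar measure $\beta$. The probability that independent uniform translates of these sets cover the torus up to a null set is at most
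\[\sum_{r=0}^n(-1)^r\binom nr\max\{0,1-r\beta\}^{n-1}.\]
\end{theo}

Stevens \cite{St} showed that this is the exact probability for arcs of a circle. The bound is therefore attained in every dimension, by preimages of arcs under a coordinate projection. The case $n=2$ is the sumset inequality for the torus \cite{Mac}, for sets of equal measure.

Section \ref{Method} sets up the method and tries it on the Cauchy-Davenport theorem. Section \ref{Proofs} contains the proofs of Theorems \ref{Main}, \ref{Linear} and \ref{Torus}. Section \ref{Unequal} turns to sets of arbitrary sizes, for which we obtain only a partial result. Formula \eqref{Phi} is derived in the annex.

\section{Counting coverings with the polynomial method}\label{Method}

\subsection{From coverings to a graded algebra}

We need the coefficient formula of Karasev-Petrov and Laso\'n only in one variable, where it is Lagrange interpolation.

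\begin{theo}[Coefficient formula \cite{KP,Las}]\label{CF}
Let $Y$ be a set of $r+1$ elements of a field, and $g(Z)=\prod_{y\in Y}(Z-y)$. If $\deg Q\leq r$, the coefficient of $Z^r$ in $Q$ equals
\[\sum_{y\in Y}\frac{Q(y)}{g'(y)}.\]
\end{theo}

Let $R=\F[X_1,\dots,X_h]$. All dimensions are taken over $\F$. The next lemma is the standard counting form of the argument behind the Combinatorial Nullstellensatz.

\begin{lem}\label{foot}
Let $V\subset\F^h$. Let $J\subset R$ be an ideal generated by homogeneous polynomials, each of which agrees on $V$ with a polynomial of smaller degree. Then $|V|\leq\dim R/J$.
\end{lem}

\begin{proof}
Choose monomials that form a basis of $R/J$. A homogeneous polynomial is the sum of a combination of these monomials and of a homogeneous element of $J$, and the latter agrees on $V$ with a polynomial of smaller degree. By induction on the degree, every polynomial agrees on $V$ with a combination of the chosen monomials. Since every function on $V$ is polynomial, there are at least $|V|$ of them.
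\end{proof}

\begin{defi}
Given positive integers $b_1,\dots,b_h$, define $c_r\in R$ by
\[G(Z)=\prod_{i=1}^h(Z-X_i)^{b_i}=\sum_{r\geq0}c_rZ^r.\]
We put $I_m=(c_0,\dots,c_{m-1})$ for $m\geq1$, and $I_m=(0)$ for $m\leq0$. We also write
\[E(Z)=\prod_{i=1}^h(Z-X_i),\qquad \pi=X_1\cdots X_h=\pm E(0).\]
\end{defi}

\begin{prop}\label{direct}
If $|A|=m$ and $|B_i|=b_i$ for all $i$, then
\[|\C(A;B_1,\dots,B_h)|\leq\dim R/\big(I_m+(X_1^p,\dots,X_h^p)\big).\]
\end{prop}

\begin{proof}
Let $\sigma=b_1+\dots+b_h$, and consider
\[P(Z,\underline{X})=\prod_{i=1}^h\prod_{x\in B_i}(Z-X_i-x)=\sum_{u=0}^\sigma P_u(\underline{X})Z^u.\]
The part of $P$ of total degree $\sigma$ is $G$. So $P_u$ has degree at most $\sigma-u$, and its part of that degree is $c_u$.

Let $r<m$. If $r>\sigma$, then $c_r=0$. Otherwise, choose $Y\subset A$ with $|Y|=r+1$ and, with $g$ as in Theorem \ref{CF}, put
\begin{equation}\label{fr}
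f_r(\underline{X})=\sum_{y\in Y}\frac{P(y,\underline{X})}{g'(y)}=\sum_{u=0}^\sigma P_u(\underline{X})\sum_{y\in Y}\frac{y^u}{g'(y)}.
\end{equation}
By the coefficient formula, the last inner sum is $0$ for $u<r$ and $1$ for $u=r$. Hence $f_r-c_r$ has degree less than $\sigma-r=\deg c_r$. If $\ut$ is a covering of $A$, then $P(y,\ut)=0$ for all $y\in A$, so $f_r(\ut)=0$. Thus $c_r$ agrees on the set of coverings with a polynomial of smaller degree. So does $X_i^p$, which agrees with $X_i$, and Lemma \ref{foot} applies.
\end{proof}

The algebra in Proposition \ref{direct} is the same for all sets of the given sizes. As in \cite{Ba}, we may therefore study it with arithmetic progressions in mind.

Such algebras have appeared in other contexts. For $b_i=1$, they are generalized coinvariant algebras of Haglund, Rhoades and Shimozono \cite{HRS}. When all the $b_i$ equal $b$, the $c_r$ are the jet equations of $x^b=0$. These are related to the Rogers-Ramanujan identities \cite{BMS}. For $b=2$, Bai, Gorsky and Kivinen \cite{BGK} studied them by a recursion on ideal quotients, akin to the filtration of Section \ref{Proofs}.

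\subsection{The case of two sets}

Let $h=1$, $m=|A_2|$ and $b=p-|A_1|\geq1$, with $A_1$ and $A_2$ non-empty. If $m-1>b$, then $I_m$ contains $c_b=1$. Otherwise it contains
\[c_{m-1}=\binom b{m-1}(-X_1)^{b-m+1},\]
where the binomial coefficient is not zero because $b<p$. So there are at most $\max\{0,b-m+1\}$ coverings. By \eqref{dual}, this is the Cauchy-Davenport inequality for $A_1-A_2$.

\subsection{A relation suggested by intervals}

For larger $h$, we need further elements of $I_m$, and the intervals indicate where to find them. Take $B_i=[0,b_i-1]$ and a covering $\ut$ of $[0,r-1]$, and form the sum \eqref{fr} on the larger set $Y=[-1,r-1]$. At $\ut$, all its terms vanish except possibly the one at $y=-1$. That term also vanishes unless some $t_i$ is $0$, since an interval that contains $0$ and does not start there contains $-1$. So $\pi f_r$ vanishes on these coverings, and we expect $\pi c_r\in I_r$. The following lemma proves it.

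\begin{lem}\label{ext}
If $m\geq1$, $j\geq0$ and $m+j\leq p$, then $\pi^jI_{m+j}\subset I_m$.
\end{lem}

\begin{proof}
Differentiating with respect to $Z$, we have
\[E(Z)G'(Z)=G(Z)\sum_{i=1}^hb_i\prod_{l\neq i}(Z-X_l).\]
The coefficient of $Z^{r-1}$ in this identity gives $rE(0)c_r\in I_r$. Hence $\pi I_{r+1}\subset I_r$ for $1\leq r<p$. Apply this for $r=m+j-1,\dots,m$.
\end{proof}

Once an index $i$ is fixed, a hat will mark the objects built from the variables $X_l$ and the exponents $b_l$ with $l\neq i$. The substitution $X_i=0$ identifies $R/(X_i)$ with $\widehat R$, and acts by
\begin{equation}\label{subst}
E\mapsto Z\widehat E,\qquad G\mapsto Z^{b_i}\widehat G,\qquad I_r\mapsto\widehat I_{r-b_i}.
\end{equation}

\section{Grids whose sides have nearly equal sizes}\label{Proofs}

\subsection{The comparison with intervals}

The induction requires a statement about coverings in $\mathbb{Z}$, in which an interval may be forbidden to start too far to the left.

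\begin{prop}\label{compare}
Let $h\geq0$, and let $p>b_1\geq\dots\geq b_h\geq1$ be integers, any two of the $b_l$ differing by at most $1$. Let $m,d\geq1$ with $m+d-1\leq p$. Let $T_1,\dots,T_h$ be finite subsets of $\mathbb{Z}$ such that
\begin{equation}\label{star}
T_l\cap[1-b_l,m-1]=[1-\min\{d,b_l\},m-1]\qquad\text{for all }l.
\end{equation}
Let $N$ be the number of $\ut\in T_1\times\dots\times T_h$ such that the intervals $[t_l,t_l+b_l-1]$ cover $[0,m-1]$ in $\mathbb{Z}$. Then the ideal
\[J=I_m+\big(\pi^d,X_1^{|T_1|},\dots,X_h^{|T_h|}\big)\]
satisfies $\dim R/J\leq N$.
\end{prop}

\begin{proof}
We use induction on $h$. For $h=0$, we have $c_0=1$ and both numbers are $0$. Let $h\geq1$.

Call a pair $(j,i)$ \emph{admissible} if $1\leq i\leq h$ and $0\leq j<\min\{d,b_i\}$. For such a pair, put
\[d'=b_i-j,\qquad m'=m-d',\qquad
\varepsilon_l=\begin{cases}j+1&\text{if }l<i,\\ j&\text{if }l>i.\end{cases}\]
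If $l<i$, then $b_i\leq b_l\leq b_i+1$. If $l>i$, then $b_i-1\leq b_l\leq b_i$. In both cases,
\begin{equation}\label{ineq}
\varepsilon_l\leq\min\{d,b_l\}\qquad\text{and}\qquad b_l-\varepsilon_l\leq d'.
\end{equation}

\medskip
\noindent\emph{Step 1: sorting the coverings by intervals.}
Let $\ut$ be counted by $N$. One of its intervals contains $0$, so by \eqref{star} there is an index $l$ with $1-\min\{d,b_l\}\leq t_l\leq0$. Let $-j$ be the largest non-positive coordinate of $\ut$, and let $i$ be the least index with $t_i=-j$.

The pair $(j,i)$ is admissible. Indeed, $j\leq-t_l<d$. If $t_l=-j$, then $i\leq l$ and $b_i\geq b_l>j$. If $t_l<-j$, then $b_i\geq b_l-1\geq-t_l>j$.

Conversely, fix an admissible pair $(j,i)$. Then $-j\in T_i$, and a tuple gives rise to this pair exactly when $t_i=-j$ and, for all $l\neq i$,
\[t_l\in T'_l=T_l\setminus[1-\varepsilon_l,0].\]
By \eqref{star} and \eqref{ineq}, $|T'_l|=|T_l|-\varepsilon_l$. The $i$-th interval is $[-j,d'-1]$, so the tuple is a covering exactly when the other intervals cover $[d',m-1]$. Let $N_{j,i}$ be the number of these coverings. Then
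\begin{equation}\label{sumN}
N=\sum_{(j,i)\text{ admissible}}N_{j,i}.
\end{equation}

If $m'\leq0$, nothing remains to be covered, and $N_{j,i}=\prod_{l\neq i}|T'_l|$.

Suppose that $m'\geq1$. The set $T'_l$ contains $[1,m-1]$. By \eqref{ineq}, its non-positive elements are at most $-\varepsilon_l\leq d'-b_l$. Therefore
\[T'_l\cap[d'+1-b_l,m-1]=[\max\{1,d'+1-b_l\},m-1].\]
After translation by $-d'$, this is condition \eqref{star} for the parameters $m'$ and $d'$. Moreover $m'+d'-1=m-1\leq p$. So $N_{j,i}$ is the number $N$ of an instance of the proposition with $h-1$ intervals.

\medskip
\noindent\emph{Step 2: filtering the algebra in the same way.}
To an admissible pair, attach the monomial
\[\mu_{j,i}=\pi^jX_1\cdots X_{i-1}=X_i^j\prod_{l\neq i}X_l^{\varepsilon_l}.\]
List the admissible pairs in lexicographic order. The first monomial is $1$, and the one following $\mu_{j,i}$ is $\mu_{j,i}X_i$. For the last pair,
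\[\mu_{j,i}X_i=\prod_{l=1}^hX_l^{\min\{d,b_l\}}.\]
This is $\pi^d$ if $d\leq b_h$, and $\pm c_0$ if $d\geq b_1$. One of these two cases holds, so this product lies in $J$.

The ideals $J+(\mu_{j,i})$ thus form a descending chain from $R$ to $J$, whose quotients are cyclic modules. With
\[J_{j,i}=\{f\in R\mid f\mu_{j,i}\in J+(\mu_{j,i}X_i)\},\]
we obtain
\begin{equation}\label{sumJ}
\dim R/J=\sum_{(j,i)\text{ admissible}}\dim R/J_{j,i}.
\end{equation}

\medskip
\noindent\emph{Step 3: comparing the two sums term by term.}
Fix an admissible pair. The ideal $J_{j,i}$ contains $X_i$, so we may regard it as an ideal of $\widehat R$. We claim that it contains:
\begin{enumerate}
\item[(a)] the powers $X_l^{|T'_l|}$, for $l\neq i$;
\item[(b)] the ideal $\widehat I_{m'}$;
\item[(c)] the monomial $\widehat\pi^{\,d'}$, provided that $m'\geq1$.
\end{enumerate}

Claim (a) holds because $X_l^{|T'_l|}\mu_{j,i}$ is a multiple of $X_l^{|T_l|}$.

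For (b), note that $m+j\leq m+d-1\leq p$. Since $\pi^j$ divides $\mu_{j,i}$, Lemma \ref{ext} gives $I_{m+j}\subset J_{j,i}$. By \eqref{subst}, the image of $I_{m+j}$ in $\widehat R$ is $\widehat I_{m+j-b_i}=\widehat I_{m'}$.

For (c), let $K(Z)$ be the product of the factors $Z-X_l$ with $b_l>b_i$. Then $E^{b_i}K$ is a multiple of $G$. As $d'\leq m-1$, its coefficient of $Z^{d'}$ belongs to $I_m$. Write $E=E(0)+ZF(Z)$, so that
\[E^{b_i}K=\sum_{u=0}^{b_i}\binom{b_i}uE(0)^uZ^{b_i-u}F^{b_i-u}K.\]
The terms with $u<j$ do not contribute to the coefficient of $Z^{d'}$, and those with $u>j$ are multiples of $\pi^{j+1}$. Since $b_i<p$, we have $\binom{b_i}j\neq0$ in $\F$, and it follows that
\[\pi^jK(0)F(0)^{d'}\in I_m+(\pi^{j+1}).\]
Every $l$ with $b_l>b_i$ is smaller than $i$, so $\pi^jK(0)$ divides $\mu_{j,i}$. Also $\mu_{j,i}X_i$ divides $\pi^{j+1}$. Hence $F(0)^{d'}\in J_{j,i}$. By \eqref{subst}, the image of $F(0)$ in $\widehat R$ is $\widehat E(0)=\pm\widehat\pi$, which proves (c).

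If $m'\leq0$, then (a) gives $\dim R/J_{j,i}\leq\prod_{l\neq i}|T'_l|=N_{j,i}$. If $m'\geq1$, then (a), (b) and (c) show that $J_{j,i}$ contains the ideal attached to the smaller instance found in Step 1. The induction hypothesis then gives $\dim R/J_{j,i}\leq N_{j,i}$. Comparing \eqref{sumN} with \eqref{sumJ} finishes the proof.
\end{proof}

\subsection{The bounds in $\F$}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $h=n-1$, $m=k_n$, $B_l=\F\setminus A_l$ and $b_l=p-k_l$. Number the first $h$ sets so that $b_1\geq\dots\geq b_h$. The hypotheses give
\[1\leq b_h\leq b_1<p,\qquad b_1-b_h\leq1,\qquad m+b_1-1\leq p.\]

Apply Proposition \ref{compare} with $d=b_1$ and $T_l=[1-b_l,p-b_l]$. Condition \eqref{star} holds because $m-1\leq p-b_l$. As $\pi^{b_1}$ is a multiple of $c_0$, the ideal $J$ is $I_m+(X_1^p,\dots,X_h^p)$. Together with Proposition \ref{direct}, this gives
\begin{equation}\label{chain}
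|\C(A_n;B_1,\dots,B_h)|\leq\dim R/J\leq N.
\end{equation}

Each $T_l$ is a complete system of residues modulo $p$. For $t_l\in T_l$, the interval $[t_l,t_l+b_l-1]$ lies in $[1-b_l,p-1]\subset[m-p,p-1]$. An integer in this last range is congruent to an element of $[0,m-1]$ only if it belongs to $[0,m-1]$. So covering in $\mathbb{Z}$ and covering modulo $p$ are the same here, and
\[N=|\C([0,m-1];[0,b_1-1],\dots,[0,b_h-1])|.\]
The complement of an interval of $\F$ is an interval, and the number of coverings is unchanged when any one of the sets is translated. The theorem follows from \eqref{dual}.
\end{proof}

\begin{rem}
When the sets are intervals, the two ends of \eqref{chain} coincide. Hence $\dim R/J=N$. The progressions thus determine the dimension of the algebra, as they determine the coefficients in \cite{Ba}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{Linear}]
Proposition \ref{count} in the annex shows that $\Phi_s(k)$ is the size of $D([1,k],\dots,[1,k])$, with $s$ arguments. The lower bound then follows from \eqref{red} and Theorem \ref{Main}, the case $s=1$ being immediate. Equality holds for $A_i=v_i\cdot[1,k]$ when $v_i\neq0$, and $A_i=[1,k]$ otherwise.
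\end{proof}

\subsection{The bound in a torus}

\begin{proof}[Proof of Theorem \ref{Torus}]
We may assume that the $B_i$ are Borel sets. Fix $\gamma\in(\beta,1)$, and let $b=\lfloor\gamma p\rfloor$ for a large prime $p$. Choose independently and uniformly:
\begin{itemize}
\item a point $w$ of the torus with $pw=0$;
\item points $y,s_1,\dots,s_n$ of the torus;
\item elements $u_1,\dots,u_n$ of $\F$.
\end{itemize}
The points $t_i=s_i+u_iw$ are independent and uniform. Define
\[C_i=\{x\in\F\mid y-s_i+xw\in B_i\}.\]
These sets do not depend on $u_1,\dots,u_n$.

Given $w$ and the $t_i$, each of the $p$ points $y+xw$ is uniform. So, on the event that the sets $B_i+t_i$ cover the torus up to a null set, they almost surely contain all these points. This means that the sets $C_i+u_i$ cover $\F$.

The variable $|C_i|/p$ has mean $\beta$. Let $\lambda_i(\xi)$, for $\xi\in\mathbb{Z}^q$, be the Fourier coefficients of the indicator function of $B_i$. By Parseval's identity, the variance of $|C_i|/p$ is
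\[\sum_{\xi\neq0}|\lambda_i(\xi)|^2\,\Pr(\xi\cdot w=0)\leq\frac1p+\sum_{\xi\in p\mathbb{Z}^q\setminus\{0\}}|\lambda_i(\xi)|^2,\]
which tends to $0$ as $p\to\infty$. Hence, with probability $1-o(1)$, every $C_i$ is contained in a set of size $b$.

Condition on $w$, $y$ and the $s_i$, and apply Theorem \ref{Main}, \eqref{dual} and Proposition \ref{count}. The probability to be bounded is then at most
\[1-\frac{\Phi_n(p-b)}{p^{n-1}}+o(1).\]
Let $p\to\infty$ using Proposition \ref{limit}, and then let $\gamma\to\beta$.
\end{proof}

\section{The difficulty with sides of different sizes}\label{Unequal}

One would like to remove the hypothesis on the sizes from Theorem \ref{Main}. Proposition \ref{direct} and Lemma \ref{ext} do not need it, but Proposition \ref{compare} does. If $b_l\geq b_i+2$, the $l$-th interval can start before the $i$-th and end after it. The second inequality of \eqref{ineq} then fails, and the smaller covering problem need not satisfy \eqref{star}. We have not overcome this difficulty in general.

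It does not arise when the sets are barely large enough to cover $\F$, because no interval of a covering can then contain another. In this range, the sizes may be arbitrary.

\begin{prop}\label{tile}
Let $n\geq2$, and let $B_1,\dots,B_n\subset\F$ have sizes $b_1,\dots,b_n$. Suppose that $b_1+\dots+b_n=p+e$ with $0\leq e<\min_i b_i$. Then
\[|\C(\F;B_1,\dots,B_n)|\leq p\,(e+1)(e+2)\cdots(e+n-1),\]
with equality for intervals. In particular, $n$ non-empty sets tile $\F$ by translation in at most $p\,(n-1)!$ ways.
\end{prop}

\begin{proof}
We first prove the following by induction on $h$. If $b_1,\dots,b_h>e\geq0$, if $\sigma=b_1+\dots+b_h<p$ and if $m=\sigma-e$, then
\begin{equation}\label{bez}
\dim R/I_m\leq h!\binom{e+h}h.
\end{equation}
This is clear for $h=0$. For $h\geq1$ we have $m\geq1$. Since $c_\sigma=1$ and $m+e+1\leq p$, Lemma \ref{ext} gives $\pi^{e+1}\in I_m$.

Filter $R/I_m$ as in Step 2 above, by the monomials $\mu_{j,i}$ with $0\leq j\leq e$ and $1\leq i\leq h$. By Lemma \ref{ext} and \eqref{subst}, the quotient indexed by $(j,i)$ is a quotient of $\widehat R/\widehat I_{m+j-b_i}$. This is an instance of the claim with $h-1$ and $e-j$ in place of $h$ and $e$. Therefore
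\[\dim R/I_m\leq h\sum_{j=0}^e(h-1)!\binom{e-j+h-1}{h-1}=h!\binom{e+h}h.\]

Now take $h=n-1$ and $m=p-b_n$. Then $\sigma=p+e-b_n<p$ and $m=\sigma-e$. The upper bound follows from \eqref{dual}, Proposition \ref{direct} and \eqref{bez}.

For intervals, choose $t_n$, a cyclic order of the indices, and non-negative integers $o_1,\dots,o_n$ with sum $e$. Let the interval following the $i$-th start at $t_i+b_i-o_i$. These steps are positive and add up to $p$. So we obtain a covering, from which all the choices can be recovered. This gives $p\,(n-1)!\binom{e+n-1}{n-1}$ coverings.
\end{proof}

At the other end of the range, when $\min_ik_i+\max_ik_i<p$, it is proved in \cite{HKK} that $|D(A_1,\dots,A_n)|\geq\prod_ik_i-\prod_i(k_i-1)$, which is again the value for intervals. Together with Theorem \ref{Main} and Proposition \ref{tile}, this suggests the following statement, which we leave open.

\begin{conj}
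For all non-empty subsets $A_1,\dots,A_n$ of $\F$,
\[|D(A_1,\dots,A_n)|\geq|D([1,|A_1|],\dots,[1,|A_n|])|.\]
\end{conj}

\section*{Annex: Evaluation of the bound}

The count below is the discrete form of Stevens' inclusion-exclusion argument \cite{St}.

\begin{prop}\label{count}
For $n\geq1$ and $1\leq k<p$, the set $D([1,k],\dots,[1,k])$, with $n$ arguments, has $\Phi_n(k)$ elements.
\end{prop}

\begin{proof}
Let $b=p-k$. By \eqref{dual}, we must show that $p\,\Phi_n(k)$ is the number of $\ut\in\F^n$ for which the intervals $[t_i,t_i+b-1]$ fail to cover $\F$.

Say that $x\in\F$ is \emph{marked} if it is a coordinate of $\ut$ and none of $x+1,\dots,x+b$ is. If $x$ is marked, then $x+b$ is not covered. Conversely, if a point is not covered, the last coordinate of $\ut$ that precedes it in the cyclic order is marked. So we must count the tuples with at least one marked point.

A set $M$ of $r\geq1$ points can be entirely marked only if its $r$ cyclic gaps are all at least $b+1$. This requires $r(b+1)\leq p$. Choosing one point of $M$ and then the successive gaps, we find
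\[\frac pr\binom{p-rb-1}{r-1}\]
such sets. For each of them, all the points of $M$ are marked exactly when the coordinates of $\ut$ avoid $rb$ prescribed points and take every value in $M$. The number of these tuples is
\[\sum_{u=0}^r(-1)^u\binom ru(p-rb-u)^n.\]
Inclusion-exclusion over $M$ gives $p\,\Phi_n(k)$.
\end{proof}

\begin{prop}\label{limit}
Fix $n\geq2$ and $0<\gamma<1$. If $p\to\infty$ and $b/p\to\gamma$, then
\[\frac{\Phi_n(p-b)}{p^{n-1}}\longrightarrow\sum_{r=1}^n(-1)^{r-1}\binom nr\max\{0,1-r\gamma\}^{n-1}.\]
\end{prop}

\begin{proof}
Put $x=p-rb$. The inner sum in \eqref{Phi} is an $r$-th finite difference of $x^n$. It vanishes for $r>n$. For $r\leq n$, it is a polynomial in $x$ with leading term $\frac{n!}{(n-r)!}x^{n-r}$. The $r$-th term of \eqref{Phi} is then a polynomial in $x$ with leading term $(-1)^{r-1}\binom nrx^{n-1}$, and it is present exactly when $x\geq r$. Since $x/p\to1-r\gamma$, the result follows.
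\end{proof}

\end{document}
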